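# The multihop capacity of random wireless networks: limit constants, and a phase transition for ALOHA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic end-to-end throughput $\lambda_n$ per node of a static Poisson network of about $n$ nodes using slotted ALOHA, with all correlations of the interference retained. There is a critical access probability $p_c\in(0,1)$. Below it, $\sqrt n\,\lambda_n$ converges to a positive constant. Above it, $\lambda_n=n^{-\beta(p)+o(1)}$ with $\beta(p)>1/2$. The constant and the exponent are given by variational formulas, and ignoring the correlations can give the wrong exponent. We also prove that $\sqrt n\,\lambda_n$ converges under optimal scheduling, in both the protocol and the physical model, so the Gupta–Kumar problem has a limit constant. The same argument proves a threshold conjectured by Aldous for multicommodity flow on the disordered lattice.

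## 1. Introduction

Ganti and Haenggi [7] computed the spatial and temporal correlation of interference in a Poisson ALOHA network. Their motivation was multihop communication: extending single-hop capacity results to several hops requires taking these correlations into account. They also recorded the prevailing view that the correlations "do not change the scaling behavior" of the network. We solve the multihop throughput problem in their model and show that this view can fail.

**Previous results.**

- For random nodes and random destinations, Gupta and Kumar [10] achieved a throughput of order $1/\sqrt{n\log n}$ per node, with a general upper bound of order $1/\sqrt n$. Franceschetti, Dousse, Tse and Thiran [6] achieved order $1/\sqrt n$ by scheduling transmissions along percolation highways. Chau, Chen and Liew [5] treated CSMA. These results determine the throughput only up to constant factors.
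- Ganti and Haenggi [8] proved that the *transport* capacity in the protocol model, divided by $\sqrt n$, converges. There the communicating pairs may be chosen freely, so no end-to-end routing is needed and subadditivity applies.
- For ALOHA, Andrews, Weber, Kountouris and Haenggi [2] obtained a square-root law assuming independent interference at each attempt and equally spaced relays. With correlations retained, mean local delays can be infinite [3], and mean end-to-end delays can grow faster than distance [4]. These delay results do not determine the throughput.
- Aldous [1] proved the existence of a limit constant for all-pairs flow on a lattice with random quadratic costs. He conjectured a sharp feasibility threshold for random hard capacities. The homogenization theory in [9] covers Lipschitz costs, which excludes hard capacities.

**What is new.** We obtain the throughput exponent of ALOHA for every access probability and its limit constant throughout the subcritical phase (Theorem 1). We show that correlation can change the exponent (Theorem 2). We obtain the limit constant under optimal scheduling (Theorem 3) and prove Aldous's threshold (Theorem 4). I know of no earlier proof of these statements.

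The highway construction is adapted from [6]. The duality between stationary flows and potentials is a standard idea in homogenization [11]. Building global flows from local ones and patching their ends follows the outlook of [1].

## 2. Models and results

Throughout, $K$ and $c$ are positive constants that do not depend on $n$ and may change from line to line. "Whp" means with probability tending to one. "Polylog" means at most a fixed power of $\log n$.

### 2.1 The network

Put $L=\sqrt n$. The nodes form a unit-intensity Poisson process $\Phi_n$ on the torus $\mathbb R^2/L\mathbb Z^2$, and $N=|\Phi_n|$. We write $y-x$ for the shortest displacement from $x$ to $y$. A *link* is an ordered pair $xy$ of distinct nodes.

A *demand* is a nonnegative matrix $(E_{st})$ indexed by nodes. A *routing* of it is a nonnegative combination of directed paths with total weight $E_{st}$ from $s$ to $t$. It puts a flow $f_{xy}$ on each link. Each model below defines a *load* $\|f\|$, the fraction of time needed to carry $f$. The load is monotone, homogeneous and subadditive.

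The traffic matrix $T$ is either uniform, $T_{st}=1/N$, or the matrix of a uniformly random permutation of the nodes. All results hold for both choices. The throughput capacity is
$$\lambda_n=\sup\{\lambda:\ \lambda T\text{ has a routing of load at most }1\}.$$
For both choices, a variance computation gives, in probability,
$$n^{-1}\sum_{s,t}T_{st}\,\delta_{(s/L,\,t/L)}\ \Longrightarrow\ \text{Lebesgue measure on }(\mathbb R^2/\mathbb Z^2)^2. \tag{1}$$

**ALOHA.** This is the outage model of [7]. In each slot every node transmits with probability $p\in(0,1)$ and otherwise listens. The path loss is $r^{-\alpha}$ with $\alpha>2$, and Rayleigh fading is independent across links and slots. Reception succeeds when the signal-to-interference ratio exceeds $\theta>0$. Given the positions, link $xy$ succeeds in a slot with probability
$$q_{xy}=p(1-p)\prod_{z\ne x,y}\Big(1-p+\frac p{1+\theta|x-y|^\alpha|z-y|^{-\alpha}}\Big)=c_0\exp\Big(-\sum_{z}\psi\Big(\frac{|z-y|}{|x-y|}\Big)\Big). \tag{2}$$
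The last sum is over all nodes, and
$$\psi(t)=-\log\Big(1-\frac p{1+t^\alpha/\theta}\Big),\qquad c_0=p(1-p)e^{\psi(0)+\psi(1)}.$$
The function $\psi$ is bounded, continuous and decreasing, and $\psi(t)\le Kt^{-\alpha}$. The positions are the same in every slot, which is the source of the correlations.

A node chooses its packet and next hop before each slot. If $x$ devotes a fraction $\tau$ of the slots to $y$, the link carries $\tau q_{xy}$. Thus
$$\|f\|=\max_x\sum_y f_{xy}/q_{xy}.$$

**Optimal scheduling.** A *slot vector* is a nonnegative vector of link rates achievable in one slot. We consider two models.

- *Protocol model* [8, 10], with $\Delta>0$. A set of links can be active, each at rate at most 1, if $|x'-y|\ge(1+\Delta)|x-y|$ for all distinct links $xy,x'y'$ in it.
- *Physical model*, as in [6], with noise $W>0$ and path loss $g(r)\asymp(1+r)^{-\alpha}$, $\alpha>2$. Any set of node-disjoint links can be active, with transmit powers $P_x\in[0,1]$. Link $xy$ has rate at most
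$$\log\Big(1+\frac{P_xg(|x-y|)}{W+\sum_{z\ne x}P_zg(|z-y|)}\Big),$$
where the sum is over the other active transmitters.

In both models, $\|f\|$ is the least $\sum t_i$ such that $f\le\sum t_is_i$ for some slot vectors $s_i$ and times $t_i\ge0$.

### 2.2 The constant

Let $\Phi$ be the unit Poisson process in the plane, with Palm expectation $\mathbb E^0$. A *link field* is a measurable, translation-covariant assignment $f_{xy}(\Phi)$. Put
$$\langle f\rangle=\mathbb E^0\sum_yf_{0y}=\mathbb E^0\sum_xf_{x0},$$
where the equality is the mass transport principle. Let $\mathcal F$ be the set of nonnegative link fields whose restriction to every finite set of links has load at most 1, almost surely.

A *local function* $\chi(x)$ is a bounded measurable function of the configuration $\Phi-x$ in a fixed bounded set. It also makes sense on the torus for large $n$. A *test system* $\mathcal S$ is a finite family of pairs $(a_j,\chi_j)$, with $a_j\in\mathbb R^2$ and $\chi_j$ local. Define
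$$w^{\mathcal S}_{xy}=\max_j\big(a_j\cdot(y-x)+\chi_j(y)-\chi_j(x)\big)_+,\qquad m(\mathcal S)=\int_{[-\frac12,\frac12]^2}\max_j(a_j\cdot v)_+\,dv,$$
$$\Lambda(\mathcal S)=\sup_{f\in\mathcal F}\langle fw^{\mathcal S}\rangle,\qquad C=\inf_{\mathcal S:\,m(\mathcal S)>0}\frac{\Lambda(\mathcal S)}{m(\mathcal S)}. \tag{3}$$

For ALOHA, $\Lambda(\mathcal S)=\mathbb E^0\max_yq_{0y}w^{\mathcal S}_{0y}$. Taking $\chi_j=0$ bounds $C$ by a single-hop mean progress per slot. The functions $\chi_j$ account for the requirement that a relay forward what it receives.

### 2.3 The exponent

Let $h(u)=u\log u-u+1$. A *trap* $(\rho,A,B)$ consists of:

- a density $\rho\ge0$ on $\mathbb R^2$ that is constant on the cells of some square grid and equals 1 on all but finitely many cells;
- a partition of the support of $\rho$ into two disjoint nonempty closed sets $A$ and $B$, each a union of cells.

Exactly one of $A$ and $B$ is bounded. The *cost* $H$ and the *depth* $D$ of a trap are
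$$H=\int h(\rho(z))\,dz,\qquad D=\inf_{a\in A,\,b\in B}\int\psi\Big(\frac{|z-b|}{|a-b|}\Big)\rho(z)\,dz.$$
Both scale like area under dilation. Define
$$\beta(p)=\sup_{\text{traps}}D/H. \tag{4}$$

### 2.4 Results

Put $\delta=2/\alpha$ and $\kappa=\theta^\delta\pi\delta/\sin(\pi\delta)$.

**Theorem 1 (ALOHA).** The function $\beta$ is finite, continuous and strictly increasing on $(0,1)$, with $\beta(0+)=0$ and $\beta(1-)\ge\alpha/2$. Let $p_c$ be the unique solution of $\beta(p_c)=1/2$.

1. For every $p\in(0,1)$, $\ -\log\lambda_n/\log n\to\max\{1/2,\beta(p)\}$ in probability.
2. For $p<p_c$, $\ \sqrt n\,\lambda_n\to C\in(0,\infty)$ in probability.
3. The inequality $\kappa p(1-p)^{\delta-2}\big(2-(1+\delta)p\big)<1$ implies $p<p_c$.

For example, $p_c>1/4$ for the parameters $\alpha=4$, $\theta=1$ used in [7]. For $p$ near 1 we have $\beta>1$, so even the total throughput $N\lambda_n$ tends to zero.

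The usual independence approximation gives each transmission a fresh Poisson field of interferers. It replaces $q_{xy}$ by its planar mean
$$\bar q_{xy}=p(1-p)e^{-\pi\kappa p|x-y|^2}. \tag{5}$$
Let $\bar\lambda_n$ be the resulting capacity.

**Theorem 2 (correlation changes the scaling law).** Whp $\bar\lambda_n\ge n^{-\max\{1/2,\kappa p\}-o(1)}$, and $\bar\lambda_n\asymp n^{-1/2}$ if $\kappa p<1/2$. Hence, if $\kappa<\alpha/2$ and $p$ is close to 1, then $\lambda_n/\bar\lambda_n\le n^{-c}$ whp.

The condition $\kappa<\alpha/2$ holds for $\alpha=4$, $\theta=1$. If $\kappa\le1/2$, the approximation predicts the square-root law for every $p$ and misses the transition entirely.

**Theorem 3 (optimal scheduling).** In the protocol model and in the physical model, $\sqrt n\,\lambda_n\to C\in(0,\infty)$ in probability, where $C$ is given by (3) for that model.

**Theorem 4 (Aldous's threshold).** Give the edges of the discrete $L\times L$ torus i.i.d. capacities bounded away from $0$ and $\infty$. There is $\rho_0\in(0,\infty)$ with the following property. The probability that volume $\rho L^{-3}$ can be routed simultaneously between all ordered pairs tends to 1 if $\rho<\rho_0$, and to 0 if $\rho>\rho_0$.

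These results concern packet routing on the torus, with interference treated as noise. We do not evaluate $C$ or $\beta$ in closed form.

## 3. A general limit theorem

### 3.1 Four properties

We first explain how to move a planar field to the torus. For $e\in\{0,\frac12\}^2$, cut the unit torus along the lines $z_1=e_1$ and $z_2=e_2$. This gives four open squares, called *charts*, which cover the torus. Fix a smooth partition of unity $(\zeta_e)$ with $\zeta_e$ compactly supported in chart $e$.

Place chart $e$, scaled by $L$ and with its nodes, in the plane. Fill the rest of the plane with independent Poisson points. The result $\Phi^e$ has the law of $\Phi$. Given a cutoff $r_n=o(L)$, the *transplant* of a link field $f$ is
$$\tilde f_{xy}=\mathbf 1\{|x-y|\le r_n\}\sum_e\zeta_e(x/L)\,f_{xy}(\Phi^e).$$

Divide the torus into $k^2$ equal squares, called *$k$-cells*. A demand is *$k$-local* if it joins only nodes in the same $k$-cell. Its *size* is $\max_x\sum_y(E_{xy}+E_{yx})$.

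- **(P1)** All $f\in\mathcal F$ satisfy $f\le K$ and $\langle f\,(1+|y-x|^2)\rangle\le K$.
- **(P2)** For every $\mathcal S$ and $\varepsilon>0$, whp all torus vectors with $\|f\|\le1$ satisfy $\sum f_{xy}w^{\mathcal S}_{xy}\le n(\Lambda(\mathcal S)+\varepsilon)$.
- **(P3)** For some cutoff $r_n=o(L)$, every $f\in\mathcal F$ satisfies $\langle f\,\mathbf 1\{|y-x|>r_n\}\rangle=o(1/L)$, and $\|\tilde f\|\le1+o(1)$ whp.
- **(P4)** There is $K_*$ such that, for each fixed $k$, whp every $k$-local demand of size at most $1/L$ has a routing of load at most $K_*/k$.

**Proposition 5.** Properties (P1) and (P2) imply that $C<\infty$ and $L\lambda_n\le C+o(1)$ whp. All four properties together imply that $C>0$ and $L\lambda_n\to C$ in probability.

### 3.2 The upper bound

Since $w^{\mathcal S}_{xy}\le K(1+|y-x|)$, (P1) gives $C<\infty$.

Fix $\mathcal S$ with $m(\mathcal S)>0$. Its four images under the coordinate reflections have the same values of $\Lambda$ and $m$. Let $\bar w$ be the average of their weights, and let $\bar\nu(v)$ be the average of their functions $\max_j(a_j\cdot v)_+$. The function $\bar\nu$ is convex and even in each coordinate. It is therefore nondecreasing in $|v_1|$ and in $|v_2|$.

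Consider a path from $s$ to $t$ whose link displacements sum to $u$. Then $u\equiv t-s$ modulo $L\mathbb Z^2$. The $\chi_j$ terms telescope, so the $\bar w$-length of the path is at least
$$\bar\nu(u)-K\ge\bar\nu(t-s)-K.$$
If $f$ routes $\lambda T$ and $\|f\|\le1$, then (P2) gives
$$\lambda\sum_{s,t}T_{st}\big(\bar\nu(t-s)-K\big)\le\sum_{xy}f_{xy}\bar w_{xy}\le n(\Lambda(\mathcal S)+\varepsilon).$$
By (1), the left side is $\lambda nL(m(\mathcal S)+o(1))$. Optimizing over $\mathcal S$ proves the upper bound.

Property (P4) with $k=1$ gives $L\lambda_n\ge1/(2K_*)$ whp. Hence $C>0$ when (P4) holds.

### 3.3 Stationary circulations

Fix an odd integer $M\ge5$. Let $V$ be the set of centres of the $M^2$ squares of side $1/M$ that tile $[-\frac12,\frac12]^2$.

**Lemma 6.** There are nonnegative link fields $(f^v)_{v\in V}$ with $\sum_vf^v\in\mathcal F$ such that
$$\sum_xf^v_{xy}=\sum_xf^v_{yx}\ \text{ at every node }y,\qquad\langle f^v\,(y-x)\rangle=CM^{-2}v. \tag{6}$$

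*Proof.* Let $\mathcal K$ be the set of nonnegative families with $\sum_vf^v\in\mathcal F$. It is convex. By (P1) it is bounded in the Hilbert space with squared norm $\sum_v\langle(f^v)^2\rangle$. It is closed, because the constraint on each finite set of links is closed and so survives almost everywhere convergence. Hence $\mathcal K$ is weakly compact.

For $\mathcal S=(a_v,\chi_v)_{v\in V}$, put
$$\Gamma(f,\mathcal S)=\sum_v\big\langle f^v\,\big(a_v\cdot(y-x)+\chi_v(y)-\chi_v(x)\big)\big\rangle-CM^{-2}\sum_va_v\cdot v.$$
This is affine in $f$ and linear in $\mathcal S$. Restricting the first sum to links of length at most $r$ gives a weakly continuous function of $f$. By (P1) these restrictions converge uniformly on $\mathcal K$ as $r\to\infty$. So $\Gamma$ is weakly continuous on $\mathcal K$.

To maximize over $f$, assign each link to its best index $v$, or discard it if no index has a positive coefficient. Also $M^{-2}\sum_va_v\cdot v\le m(\mathcal S)$, as one sees by integrating over each of the $M^2$ squares. Therefore
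$$\max_{f\in\mathcal K}\Gamma(f,\mathcal S)\ge\Lambda(\mathcal S)-Cm(\mathcal S)\ge0.$$

The Kneser–Fan minimax theorem [12] allows the exchange of max and inf for a concave–convex function that is upper semicontinuous in the maximizing variable, when that variable ranges over a compact convex set. It gives one $f\in\mathcal K$ with $\Gamma(f,\mathcal S)\ge0$ for all $\mathcal S$. By linearity, $\Gamma(f,\cdot)=0$.

Varying $a_v$ gives the second identity in (6). Varying $\chi_v$ and using mass transport gives
$$\mathbb E^0\Big[\chi(0)\sum_x(f^v_{x0}-f^v_{0x})\Big]=0$$
for every local $\chi$. This gives the first identity. ∎

### 3.4 The lower bound

We cut the circulations into tubes that join pairs of $M$-cells, and use (P4) to repair the errors caused by cutting.

**Step 1: tubes.** Index the $M$-cells by $i\in(M^{-1}\mathbb Z/\mathbb Z)^2$. Choose a smooth function $0\le u_0\le1$ on the unit torus, supported in the interior of cell $0$, with $\int u_0\ge(1-1/M)M^{-2}$. Put $u_i=u_0(\cdot-i)$. For $v\in V\setminus\{0\}$ define
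$$\eta_{i,v}(z)=\int_0^1u_i(z-tv)\,dt,\qquad G^{i,v}_{xy}=\eta_{i,v}(x/L)\,\tilde f^v_{xy}.$$
Then
$$v\cdot\nabla\eta_{i,v}=u_i-u_{i+v},\qquad\sum_i\eta_{i,v}\le1.$$
By (P3), $\|\sum_{i,v}G^{i,v}\|\le1+o(1)$ whp. Each ordered pair of distinct cells occurs exactly once as $(i,i+v)$.

**Step 2: the divergence of a tube.** Fix $(i,v)$ and drop these indices. Let $\operatorname{div}$ mean outflow minus inflow. We want the divergence to be
$$\tau(y)=\frac C{M^2L}(u_i-u_{i+v})(y/L).$$

Put $\omega_e=\eta\zeta_e$, viewed as a smooth compactly supported function in the plane of chart $e$. If long links were not removed, (6) would make the contribution of that chart to $\operatorname{div}G(y)$ equal to
$$\sum_xf^v_{xy}(\Phi^e)\,\big[\omega_e(y/L)-\omega_e(x/L)\big].$$
Define
$$J^e(y)=\sum_xf^v_{xy}(\Phi^e)(y-x),\qquad\sigma(y)=\frac1L\sum_e\nabla\omega_e(y/L)\cdot J^e(y).$$
Write $|\cdot|_1$ for the $\ell^1$ norm over nodes. Taylor's formula, Campbell's formula, (P1) and (P3) give
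$$\mathbb E|\operatorname{div}G-\sigma|_1\le K\langle f^v|y-x|^2\rangle+Kn\langle f^v\mathbf 1\{|y-x|>r_n\}\rangle=o(L). \tag{7}$$

The field $J^e$ is stationary and integrable, with Palm mean $CM^{-2}v$. Also $\sum_e\omega_e=\eta$. So for each fixed $k$ and each $k$-cell $P$, the ergodic theorem gives
$$\frac1L\sum_{y\in P}\sigma(y)\to CM^{-2}\int_{P/L}v\cdot\nabla\eta$$
in probability. The sum $L^{-1}\sum_{y\in P}\tau(y)$ has the same limit. Thus
$$\sum_P\Big|\sum_{y\in P}(\tau-\sigma)(y)\Big|=o(L)\quad\text{whp}. \tag{8}$$

**Step 3: repair.** Fix $0<\varepsilon<CM^{-5}/12$. We have $|\sigma(y)|\le KL^{-1}\max_e|J^e(y)|$. By integrability and the ergodic theorem, there is a constant $B$ such that $\sigma'=\sigma\mathbf 1\{|\sigma|\le B/L\}$ satisfies $|\sigma-\sigma'|_1\le\varepsilon L$ whp. The constant $B$ does not depend on $k$.

Within each $k$-cell, match the positive part of $\tau-\sigma'$ to its negative part as far as possible. This defines a $k$-local demand of size at most $(B+C)/L$. By (8), the unmatched mass is at most $2\varepsilon L$. Route this demand by (P4), and add the result to $G$ to obtain $G'$. By (7), whp
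$$|\operatorname{div}G'-\tau|_1\le4\varepsilon L.$$
The repairs for all $(i,v)$ have total load at most $M^4K_*(B+C)/k$. Choose $k$ so that this is at most $1/M$.

Decompose $G'$ into cycles and paths, each path running from a node of positive divergence to one of negative divergence. Discard the cycles. The paths have total weight at least $|\tau_+|_1-4\varepsilon L$.

Reduce the path weights so that each node $y$ starts at most $\tau_+(y)$ and ends at most $\tau_-(y)$. Each of these two reductions loses at most $4\varepsilon L$. What remains runs from cell $i$ to cell $i+v$, and whp has weight at least
$$|\tau_+|_1-12\varepsilon L\ge(1-2/M)\,CLM^{-4}. \tag{9}$$
Summed over all $(i,v)$, each node starts at most $C/L$ and ends at most $C/L$.

**Step 4: attach the traffic.** Put $\lambda=(1-3/M)C/L$. By (1), whp the demand of $\lambda T$ between any two distinct $M$-cells is less than (9). Spread it proportionally over the corresponding paths.

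It remains to join each source to the starts of its paths, to join the ends to the destinations, and to serve pairs within one cell. Together these form an $M$-local demand of size at most $4C/L$. By (P4), $\lambda T$ is therefore routed with total load at most
$$1+o(1)+\frac{1+4CK_*}M.$$
Since $M$ is arbitrarily large, Proposition 5 follows. ∎

## 4. The bottlenecks of ALOHA

Put $\ell=\sqrt{\log n}$. Call $xy$ a *$\gamma$-link* if $q_{xy}\ge n^{-\gamma}$.

We use the Chernoff bound for a Poisson variable $Z$ of mean $\mu$. It bounds $\mathbb P(Z\ge u\mu)$ for $u\ge1$, and $\mathbb P(Z\le u\mu)$ for $u\le1$, by $e^{-\mu h(u)}$.

**Lemma 7.**

(a) There is $K_0$ such that whp every disc of radius $r\in[K_0\ell,L]$ contains between $cr^2$ and $Kr^2$ nodes. Consequently $\sum_{z:|z-y|\ge r}|z-y|^{-\alpha}\le Kr^{2-\alpha}$ for all $y$ and all such $r$.

(b) For each $\gamma>0$ there are $0<\varepsilon<R_0$ such that whp every link of length at most $\varepsilon\ell$ is a $\gamma$-link, and every link of length at least $R_0\ell$ has $q_{xy}\le n^{-\gamma-3}$.

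*Proof.* Tile the torus by squares of area about $100\log n$. Whp all their counts lie between half and twice the mean. This gives the counts in (a). Summing over dyadic annuli gives the tail bound.

By (2), every node within distance $|x-y|$ of $y$ contributes at least $\psi(1)$ to the exponent. With (a), this proves the claim about long links.

For short links, the Chernoff bound gives $\varepsilon'>0$ such that whp every disc of radius $\varepsilon'\ell$ contains at most $\gamma\log n/(3\psi(0))$ nodes. If $|x-y|\le\varepsilon\ell$, then by (a) the nodes outside $B(y,\varepsilon'\ell)$ contribute at most $K(\varepsilon')\varepsilon^\alpha\log n$ to the exponent. Choose $\varepsilon$ to make this at most $\frac\gamma3\log n$. ∎

**Lemma 8 (traps occur).** If $0<\gamma<\beta$, then whp $\lambda_n\le n^{-\gamma}\cdot\mathrm{polylog}$.

*Proof.* By dilation, choose a trap with $H<1$ and $D>\gamma$. Let $S_0$ be the bounded one of $A$ and $B$, and take $R_0$ from Lemma 7.

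The pairs $(a,b)\in A\times B$ with $|a-b|\le R_0$ form a compact set, on which $|a-b|$ is bounded away from zero. Take a large square $Q$ of grid cells that contains $\{\rho\ne1\}$ and the $(R_0+1)$-neighbourhood of $S_0$. After enlarging $Q$ and refining the grid, all these pairs satisfy
$$\sum_{\text{cells }P\subset Q}\rho_P|P|\min_{z\in P}\psi\Big(\frac{|z-b|}{|a-b|}\Big)\ge\gamma. \tag{10}$$

Place at least $cn/\log n$ disjoint copies of $\ell Q$ on the torus. Call a copy *realized* if each of its cells $P$ contains exactly $\lceil\rho_P|P|\log n\rceil$ nodes. By Stirling's formula this has probability $n^{-H+o(1)}$. The copies are independent and $H<1$, so whp some copy is realized.

Let $S$ be the set of nodes in that copy of $S_0$. Then $1\le|S|\le K\log n$. Consider the links crossing between $S$ and its complement in the direction from $A$ to $B$.

There are polylog such links of length at most $R_0\ell$, and each has $q_{xy}\le c_0n^{-\gamma}$ by (10). The longer ones have total $q$ at most $N^2n^{-\gamma-3}$. Since $\|f\|\le1$ implies $f\le q$, the cut carries at most $n^{-\gamma}\cdot\mathrm{polylog}$.

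Whp the demand of $T$ across this cut is at least $1/2$. For permutation traffic, this uses the fact that $S$ was chosen from the positions alone. The bound follows. ∎

**Lemma 9 (no deeper traps occur).** Fix $\gamma>\beta$ and $R<\infty$. Whp every nonempty set $S$ of nodes contained in a disc of radius $R\ell$ has a $\gamma$-link leaving it and a $\gamma$-link entering it.

*Proof.* Measure lengths in units of $\ell$, and take $\varepsilon$ from Lemma 7. Fix $\xi\in(0,1)$ with $(\gamma-\xi)/(1+\xi)>\beta$. Fix $R_1>\max\{1,\varepsilon\}$ with
$$\pi R_1^2h(1/2)>2,\qquad\pi R_1^2\psi(1)/2\ge\gamma. \tag{11}$$
We will choose $R_2$ large and then $s$ small.

Tile the torus by pixels of side $s+o(1)$. A *window* is a square of pixels of side about $2R_2$. For each window define a planar density $\rho$. On a pixel $P$ of the window containing $Z_P$ nodes, put $\rho=Z_P/(|P|\log n)$. Outside the window put $\rho=1$.

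*Every window has cost at most $1+\xi$.* With $\mu=|P|\log n$, we have $H\log n=\sum_PX_P$, where $X_P=\mu h(Z_P/\mu)$. This is a sum of a bounded number of independent variables with $\mathbb P(X_P>t)\le2e^{-t}$. Choose $\vartheta<1$ with $\vartheta(1+\xi)>1$. Then $\mathbb Ee^{\vartheta X_P}\le2/(1-\vartheta)$, so
$$\mathbb P(H>1+\xi)\le Kn^{-\vartheta(1+\xi)}.$$
There are at most $n$ windows, so the claim holds whp.

*A violating set defines a trap.* Suppose that $S$ violates the lemma. Then there is no $\gamma$-link from $A_0$ to $B_0$, where $(A_0,B_0)$ is $(S,S^c)$ or $(S^c,S)$. In particular, $A_0$ and $B_0$ are at distance at least $\varepsilon$.

Centre a window at the disc containing $S$. Let $A$ and $B$ be the unions of its pixels that meet $A_0$ and $B_0$ respectively. Add the closed exterior of the window to the side corresponding to $S^c$. For small $s$ and large $R_2$, the triple $(\rho,A,B)$ is a trap.

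*This trap has depth at least $\gamma-\xi$.* Let $a\in A$ and $b\in B$.

Suppose first that $|a-b|\ge R_1$. Since $H\le2$, Jensen's inequality and (11) give $\int_{B(b,R_1)}\rho\ge\pi R_1^2/2$. So the integral defining $D$ is at least $\gamma$.

Suppose now that $|a-b|<R_1$. Then $a$ and $b$ lie in pixels of the window that contain nodes $x\in A_0$ and $y\in B_0$, with $\varepsilon\le|x-y|\le R_1+1$. By (2),
$$\frac1{\log n}\sum_z\psi\Big(\frac{|z-y|}{|x-y|}\Big)\ge\gamma-o(1).$$
By Lemma 7(a), the nodes outside the window contribute at most $KR_1^\alpha(R_2-R-R_1-3)^{2-\alpha}$ to the left side. Choose $R_2$ to make this at most $\xi/3$.

The window contains at most $KR_2^2\log n$ nodes. The map $(z,r)\mapsto\psi(|z|/r)$ is uniformly continuous on $\mathbb R^2\times[\varepsilon/2,R_1+1]$. So for small $s$, replacing $x,y$ by $a,b$ and spreading each node uniformly over its pixel changes the remaining sum by at most $\xi/3$. The integral defining $D$ is therefore at least $\gamma-\xi$.

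We have found a trap with $D/H\ge(\gamma-\xi)/(1+\xi)>\beta$, contradicting (4). ∎

**Lemma 10 (local access).** If $\gamma>\beta$, then whp any two nodes $x,y$ with $|x-y|\le\log^2n$ are joined by a directed path of $\gamma$-links inside $B(x,\log^3n)$.

*Proof.* Take $\varepsilon$ and $R_0$ from Lemma 7. Tile the torus by pixels of side between $\varepsilon\ell/4$ and $\varepsilon\ell/3$. Nodes in the same pixel, or in pixels sharing a side, are joined by $\gamma$-links in both directions.

Pixels are empty independently, each with probability at most $n^{-\varepsilon^2/16}$. By a union bound, there is a constant $K_1$ such that whp no square of pixels of side about $\log^3n$ contains more than $K_1$ empty pixels.

Take such a square centred near $x$. Its *core* is the set of its nodes that lie in a row or a column with no empty pixel. The core is strongly connected by $\gamma$-links. The other nodes of the square occupy at most $K_1^2$ pixels.

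Every $\gamma$-link is shorter than $R_0\ell$. So a path of $\gamma$-links that starts at $x$ and avoids the core stays within distance $R\ell$ of $x$, where $R=K_1^2(R_0+\varepsilon)$. If $x$ could not reach the core, the set of nodes reachable from $x$ would violate Lemma 9. Hence $x$ reaches the core inside the square. Reversing directions, the core reaches $y$ inside the square. ∎

## 5. Verification of the four properties

### 5.1 Properties (P1)–(P3) for ALOHA

These hold for every $p\in(0,1)$.

**(P1).** Every $f\in\mathcal F$ satisfies $f\le q$, and the mean of $q_{xy}$ is given by (5).

**(P2).** Write $w=w^{\mathcal S}$. If $\|f\|\le1$, then $\sum f_{xy}w_{xy}\le\sum_x\max_yq_{xy}w_{xy}$.

On the torus too, the mean of $q_{xy}$ is at most $e^{-c|x-y|^2}$. So links longer than $r$ contribute at most $\epsilon(r)\,n$ in expectation, where $\epsilon(r)\to0$ as $r\to\infty$.

For the other links, $q_{xy}\le q^{(r)}_{xy}$, where $q^{(r)}$ keeps only the interferers within distance $r$ of $y$. The ergodic theorem gives
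$$n^{-1}\sum_x\max_{y:|y-x|\le r}q^{(r)}_{xy}w_{xy}\to\mathbb E^0\max_{|y|\le r}q^{(r)}_{0y}w_{0y}.$$
As $r\to\infty$, the right side tends to $\Lambda(\mathcal S)$ by dominated convergence. For domination, keep only the interferers within distance $|y|$ of $y$ and sum over $y$. Markov's inequality for the long links completes the proof.

**(P3).** Take $r_n=\log n$. The tail condition follows from (5).

If $\zeta_e(x/L)>0$ and $|x-y|\le r_n$, then $\Phi_n$ and $\Phi^e$ agree in $B(y,cL)$. By Lemma 7(a), the remaining torus nodes contribute at most $Kr_n^\alpha L^{2-\alpha}=o(1)$ to the exponent in (2). Thus $q_{xy}(\Phi_n)\ge(1-o(1))\,q_{xy}(\Phi^e)$, uniformly over these links. Since $\sum_e\zeta_e=1$, we get $\|\tilde f\|\le1+o(1)$.

### 5.2 Properties (P1)–(P3) for scheduling

Restricting a slot vector to a subset of links gives a slot vector.

We also need a *gluing rule*. In the physical model, set $\Delta=0$ and
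$$I_d(y)=W^{-1}\sum_{z:|z-y|\ge d/2}g(|z-y|).$$
In the protocol model, set $I_d=0$. Suppose that several slot vectors use links of length at most $r$, and that transmitters of different vectors are at least $d\ge(3+\Delta)r$ apart. Then their sum becomes a slot vector once entry $xy$ is divided by $1+I_d(y)$.

In the protocol model the rule follows from the triangle inequality. In the physical model, the added interference divides the signal-to-interference-plus-noise ratio by at most $1+I_d(y)$. By concavity of $\log(1+\cdot)$, it divides the rate by no more than that.

**(P1).** In the physical model each node transmits on at most one link per slot, at rate at most $g(|x-y|)/W$. Hence $\sum_yf_{xy}(1+|x-y|^2)\le K$.

In the protocol model, $\sum_yf_{xy}\le1$. The discs $B(y,\Delta|x-y|/2)$ of simultaneously active links are disjoint, by the triangle inequality [10]. So
$$\sum_{xy}f_{xy}\mathbf 1\{0\in B(y,\Delta|x-y|/2)\}\le1.$$
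Taking expectations gives $\langle f|y-x|^2\rangle\le K$.

The same arguments show that whp every torus slot vector $f$ satisfies
$$\sum_{xy}f_{xy}|x-y|^2\le Kn. \tag{12}$$

**(P2).** It suffices to treat slot vectors. Fix $1\ll r\ll d\ll R$, and pack $\lfloor L/R\rfloor^2$ squares of side $R$ into the torus. A link is *interior* to a square if its length is at most $r$ and its transmitter lies in the square at distance at least $d$ from the boundary.

Let $X_Q$ be the maximum of $\sum f_{xy}w^{\mathcal S}_{xy}$ over slot vectors supported on the interior links of $Q$. For large $d$, it depends only on the nodes in $Q$. These variables are therefore i.i.d., and they are integrable.

By (12), links longer than $r$ contribute at most $Kn/r$. The remaining non-interior links have their transmitters among $O(nd/R)$ nodes. So whp
$$n^{-1}\sum f_{xy}w^{\mathcal S}_{xy}\le\frac{\mathbb EX_Q}{R^2}+\frac Kr+\frac{Krd}R+o(1).$$

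Now tile the plane by such squares. Choose a maximizer in each square by the same measurable rule, glue them, and average over translations of the grid. This gives a member of $\mathcal F$. Gluing loses weight at most $KrI_d(y)$ at receiver $y$, and $\mathbb E^0I_d(0)\le Kd^{2-\alpha}$. Hence
$$\Lambda(\mathcal S)\ge\frac{\mathbb EX_Q}{R^2}-Krd^{2-\alpha},$$
with no loss term in the protocol model. Taking $r$, then $d$, then $R$ large proves (P2).

**(P3).** Take $r_n=L^{2/3}$. By (P1), the tail is $O(L^{-4/3})$.

Put $d=L^{3/4}$. Number the charts $1,\dots,4$, and let $Z_e=\zeta_1+\dots+\zeta_e$ and $Z_0=0$. Put $\xi=Kd/L$, where $K$ is a Lipschitz constant for all the $Z_e$.

Restrict $f(\Phi^e)$ to the links of length at most $r_n$ with $\zeta_e(x/L)>0$. This restriction is the mean of a random planar slot vector $s^e$. Let $U$ be an independent uniform variable on $[0,1]$. Keep entry $xy$ of $s^e$ when
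$$Z_{e-1}(x/L)+\xi<U<Z_e(x/L)-\xi.$$

Kept transmitters from different charts are at least $d$ apart. Within one chart, any two of the nodes involved whose planar and torus distances differ are at least $cL$ apart in both metrics. By Lemma 7(a), $\max_yI_d(y)=o(1)$. The gluing argument therefore shows that the kept entries have torus load at most $1+o(1)$. The same holds for each $s^e$ on its own.

Each entry is kept with probability at least $\zeta_e(x/L)-2\xi$. The deficit can be served by running each $s^e$ for an additional time $2\xi$. Thus $\|\tilde f\|\le(1+8\xi)(1+o(1))=1+o(1)$.

### 5.3 Local routing

**Lemma 11.** Property (P4) holds in both scheduled models. For ALOHA, there is $K$ independent of $k$ such that, for every fixed $k$ and $\gamma>\beta$, whp every $k$-local demand of size at most $1/L$ has a routing of load at most
$$K/k+n^{\gamma-1/2}\cdot\mathrm{polylog}.$$
In particular, (P4) holds for ALOHA when $\beta<1/2$.

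*Proof.* ALOHA cannot silence interferers, so the highways must avoid crowded regions as well as empty ones.

*Good tiles.* Tile each $k$-cell by squares of side $a\in[a_0,2a_0]$, where $a_0$ is a large absolute constant. For $0\le j\le\log n$, call a block of $(2j+1)\times(2j+1)$ tiles *crowded* if it contains more than $3a^2(2j+1)^2$ nodes. This has probability at most $e^{-a^2(2j+1)^2}$. A tile is *bad* if it is empty or is the centre of a crowded block. Otherwise it is *good*.

We claim that for any set of $m$ tiles,
$$\mathbb P(\text{all are bad})\le\big(4e^{-a^2/36}\big)^m. \tag{13}$$
The probability that at least half of them are empty is at most $2^me^{-a^2m/2}$. If instead at least half are centres of crowded blocks, the Vitali covering lemma gives disjoint crowded blocks, centred in the set, that contain at least $m/18$ tiles in total. Disjoint blocks are independent. Summing over the choices of centres and radii bounds the probability of this event by
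$$e^{-a^2m/36}\Big(1+\sum_{j\ge0}e^{-a^2(2j+1)^2/2}\Big)^m\le2^me^{-a^2m/36}.$$
This proves (13).

*Highways.* Divide each $k$-cell into horizontal strips, each of $b\in[\log n,3\log n]$ rows of tiles. Suppose that a strip has fewer than $b/2$ disjoint left–right crossings by good tiles. By Menger's theorem and planar duality, there is a self-avoiding top–bottom path, with diagonal steps allowed, that contains fewer than $b/2$ good tiles. It has $m\ge b$ tiles, and at least half of them are bad. By (13), the probability that this happens anywhere is at most
$$n\sum_{m\ge\log n}16^m\big(4e^{-a^2/36}\big)^{m/2}.$$
This tends to zero when $a_0$ is large. The same holds for vertical strips.

In each strip, fix at least $b/2$ disjoint good crossings, called *highways*. Choose one relay node in each good tile. Within a cell, every horizontal highway shares a tile with every vertical highway.

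*Routes.* Split the demand from $s$ to $t$ evenly over all pairs consisting of a horizontal highway in the strip of $s$ and a vertical highway in the strip of $t$. Each part goes from $s$ to the nearest relay of the first highway. It follows the two highways, switching at a common relay, and reaches $t$ from the nearest relay of the second highway. The first and last legs, called *access legs*, span distances $O(\log n)$.

*Highway load.* Whp each strip contains at most $2abL/k$ nodes. So each highway carries at most $4a/k$.

Under ALOHA, a highway link has length at most $3a$ and its receiver lies in a good tile. Goodness and Lemma 7(a) bound the sum in (2) by a constant, so $q_{xy}\ge c$.

Under scheduling, highway links have bounded length and degree, and there is at most one relay per tile. They therefore split into boundedly many sets, each of which can be active at rate at least $c$.

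In every model the highway load is at most $K/k$, with $K$ independent of $k$.

*Access load.* Under ALOHA, use the paths of Lemma 10, taken to be simple. By Lemma 7(a), each node lies on the access legs of only polylog sources and destinations. It therefore forwards at most $\mathrm{polylog}/L$, over links with $q_{xy}\ge n^{-\gamma}$.

Under scheduling, use direct links. Each conflicts with only polylog others, and in the physical model the interference is at most $K\log n$. The access links therefore split into polylog sets, each of which can be active at rate at least $1/\mathrm{polylog}$. Their load is $\mathrm{polylog}/L=o(1)$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** We first establish the properties of $\beta$.

*An upper bound.* Dilate a trap so that $\operatorname{dist}(A,B)=1$, and take a pair $(a,b)$ attaining this distance. By the Brunn–Minkowski inequality, the open 1-neighbourhood of the bounded set exceeds that set in area by at least $\pi$. On the excess, $\rho=0$ and $h(\rho)=1$.

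For $t>0$, apply Young's inequality $t\psi\rho\le h(\rho)+e^{t\psi}-1$ on the support of $\rho$. This gives
$$tD\le H-\pi+\int_{\mathbb R^2}\big(e^{t\psi(|z|)}-1\big)\,dz. \tag{14}$$
So $\beta\le1/t$ whenever the integral is at most $\pi$. By dominated convergence, $\beta$ is finite and $\beta(0+)=0$.

Since $e^{\psi(r)}=1+p/(1-p+r^\alpha/\theta)$, the integral at $t=2$ equals
$$\pi\kappa\big[2p(1-p)^{\delta-1}+(1-\delta)p^2(1-p)^{\delta-2}\big].$$
If this is less than $\pi$, then some $t>2$ also works, so $\beta<1/2$. This is the condition in part 3.

*A lower bound.* For an integer $R\ge2$, let $B=[0,1]^2$, with $\rho=R^2$ on $B$. Let $A$ be the complement of $(-R,R+1)^2$, with $\rho=1$ on $A$. Then
$$H=R^2(2\log R+O(1)),\qquad D\ge R^2\psi(\sqrt2/R).$$
Thus $\beta>0$. As $p\to1$, $\psi(t)\to\log(1+\theta t^{-\alpha})$. Letting $p\to1$ and then $R\to\infty$ gives $\liminf_{p\to1}\beta(p)\ge\alpha/2$.

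*Regularity.* For fixed $t$, $\psi(t)=-\log(1-pu)$ with $u\in(0,1]$. Hence $\psi/p$ is nondecreasing in $p$, and $0\le\partial_p\log\psi\le1/(p(1-p))$. By (4), $\beta(p)/p$ is nondecreasing and $\log\beta$ is locally Lipschitz. So $\beta$ is continuous and strictly increasing, and $p_c$ is well defined.

*Throughput.* Part 2 follows from Proposition 5, Section 5.1 and Lemma 11.

For part 1, Proposition 5 gives $\lambda_n\le Kn^{-1/2}$ whp for every $p$. Lemma 8 gives $\lambda_n\le n^{-\beta+o(1)}$. Lemma 11, applied with $k=1$ to the demand $T/(2L)$, gives $\lambda_n\ge n^{-\max\{1/2,\beta\}-o(1)}$. ∎

**Proof of Theorem 2.** Fix $\gamma>\kappa p$. For $\bar q$, the $\gamma$-links are exactly the links of length at most $r$, where
$$\pi r^2=\big(\gamma/(\kappa p)+o(1)\big)\log n.$$
By Penrose's theorem [13], the geometric graph of radius $r$ on $\Phi_n$ is connected whp when $\pi r^2-\log n\to\infty$. So the conclusion of Lemma 9 holds for $\bar q$. The conclusion of Lemma 7(b) is immediate from (5), and highway links have $\bar q_{xy}\ge c$.

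These are the only facts about $q$ used in Lemmas 10 and 11. Those lemmas therefore give the stated lower bounds on $\bar\lambda_n$.

For the upper bound, a routing of $\lambda T$ with load at most 1 satisfies, by (1),
$$c\lambda nL\le\sum f_{xy}|x-y|\le N\sup_{r>0}re^{-\pi\kappa pr^2}.$$
Hence $\bar\lambda_n\le K/L$ whp.

Finally, if $\kappa<\alpha/2$, then $\beta(p)>\max\{1/2,\kappa p\}$ for $p$ near 1. Theorem 1 gives the last claim. ∎

**Proof of Theorem 3.** Combine Proposition 5, Section 5.2 and Lemma 11. ∎

**Proof of Theorem 4.** Take the nodes to be the lattice points, the links to be nearest-neighbour pairs, and $T_{st}=L^{-2}$. Define
$$\|f\|=\max_{\{x,y\}}\frac{f_{xy}+f_{yx}}{\operatorname{cap}(xy)}.$$
Link fields and local functions now depend on the capacities and are covariant under $\mathbb Z^2$.

Besides (1), Section 3 uses four features of the environment: ergodicity, mass transport, reflection invariance, and the extension of each chart to a planar environment. All four hold for i.i.d. capacities. So it suffices to check (P1)–(P4).

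- (P1) holds because links have length 1 and capacities are bounded.
- For (P2), the maximum of $\sum f_{xy}w_{xy}$ is $\sum_{\{x,y\}}\operatorname{cap}(xy)\max(w_{xy},w_{yx})$. By the law of large numbers, this is $n(\Lambda(\mathcal S)+o(1))$.
- For (P3), take $r_n=1$. Smoothness of the $\zeta_e$ gives $\tilde f_{xy}+\tilde f_{yx}\le(1+K/L)\operatorname{cap}(xy)$.
- For (P4), route within each cell along the row of the source and then the column of the destination. A row or column of a cell has at most $L/k+1$ nodes, and capacities are bounded below. So the load is at most $K/k$.

Proposition 5 gives $L\lambda_n\to C\in(0,\infty)$. Volume $\rho L^{-3}$ per ordered pair is the demand $(\rho/L)T$. The theorem therefore holds with $\rho_0=C$. ∎
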